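\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\pf}{\noindent{\bf Proof:} \ }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{On the prevalence of single horseshoes among homoclinic tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tangle that appears when a planar equation with a homoclinic loop to a dissipative saddle is forced periodically, with small amplitude $\mu$ and frequency $\omega$. Wang and Oksasoglu proved that, for a non-resonant saddle and large $\omega$, there are intervals of $\mu$ on which the whole tangle is one horseshoe of infinitely many symbols. We ask when and how often this happens, with no non-resonance condition. We prove that (a) for sinusoidal forcing it happens at every frequency; (b) at every frequency there are other forcings for which it happens for no small $\mu$; and (c) for a Melnikov function of given non-degenerate shape it happens on a set of $\mu$ whose logarithmic density tends to one, both as $\omega\to0$ and as $\omega\to\infty$. At high frequency the exceptional density is of exact order $1/\omega$, and for sinusoidal forcing we find the constant.
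\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Take an autonomous equation in the plane with a homoclinic loop to a dissipative saddle. Add a periodic forcing of amplitude $\mu$ and frequency $\omega$ that makes the stable and unstable manifolds cross. The resulting tangle always contains a horseshoe. Wang and Oksasoglu \cite{WOk} discovered that for certain $\mu$ it contains nothing else. In this paper we ask for which forcings and frequencies this can happen, and for what proportion of the amplitudes.

\smallskip

\noindent{\bf A. Description of results.} \ Let $M$ be the Melnikov function, $\beta$ the unstable eigenvalue of the saddle, and $d=\omega/\beta$. We assume that the equation is smooth and that $M$ has zeros, all of them simple. As $\mu\to0$, the return map around the loop approaches the one-dimensional map
\begin{equation}\label{fa}
f_a(\theta)=\theta+a-d\ln M(\theta),\qquad a=d\ln\mu^{-1}+{\rm const}.
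\end{equation}
This map is defined on $V=\{M>0\}$. Orbits that land in $U=\{M<0\}$ leave the loop.

We say that the tangle is a {\it single horseshoe} if it is uniformly hyperbolic and the return map on it is topologically conjugate to the full shift on countably many symbols. Let $\underline D$ and $\overline D$ be the lower and upper densities at $\mu=0$, in the scale $\ln\mu^{-1}$, of the amplitudes for which this holds.

In \cite{WOk} single horseshoes are found for analytic equations with Diophantine eigenvalues, for $d>100$, and for forcing that is sinusoidal or dominated by its first harmonic. They occur when the fold of the return map falls into $U$ at the first return, and the amplitudes so obtained have density less than $\frac12$. We prove the following, with no arithmetic condition on the eigenvalues.

\smallskip

(a) For sinusoidal forcing, $M=m_0+m_1\cos(\theta-\theta_0)$ with $|m_0|<m_1$. In this case, at {\it every} frequency,
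$$
\underline D\ \ge\ \frac1\pi\arccos\frac{m_0}{m_1}>0
$$
(Theorem \ref{th2}).

(b) This does not extend to all forcings. For every unperturbed equation and every frequency there is an open set of forcings for which the tangle contains a sink for all small $\mu$ (Theorem \ref{th4}).

(c) At the two ends of the frequency range the single horseshoe is the rule. For $M$ of any given shape, $\underline D\to1$ as $d\to0$ (Theorem \ref{th5}). If the critical points of $M$ in $V$ are non-degenerate, then $1-\underline D$ and $1-\overline D$ are both of exact order $1/d$ as $d\to\infty$ (Theorem \ref{th6}).

(d) For sinusoidal forcing and a fixed ratio $m_0/m_1$, both densities equal
\begin{equation}\label{sharp}
1-\frac{9}{4\pi}\Big(1+\frac{m_0}{m_1}\Big)\frac{\beta}{\omega}+o\Big(\frac\beta\omega\Big),\qquad \omega\to\infty .
\end{equation}
At the remaining amplitudes, apart from a set of density $o(\beta/\omega)$, the tangle contains an attractor (Theorem \ref{th6}).

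\smallskip

The sinks and tangencies of \cite{WOk} also survive in our setting (Theorem \ref{th3}). We do not obtain a classification of almost every amplitude at a fixed frequency; see Sect.~\ref{s5.4}.

\smallskip

\noindent{\bf B. Method of study.} \ The main point is that the fold need not leave at the first return. If the critical points of $f_a$ leave after any number of returns, and $f_a$ expands the orbits that stay, then the tangle is coded by a finite graph with infinitely many edges. These graphs can be very complicated. We show that their shifts are nevertheless all conjugate to one full shift (Theorem \ref{th1}). What remains is one-dimensional. For (a) we exhibit a metric that $f_a$ expands for all $d$. For the high-frequency results we sum over the itineraries of the critical points, in a way that needs no distortion estimate.

Section \ref{s2} introduces the equations and a canonical form, and Section \ref{s3} derives the return maps. Section \ref{s4} contains the results that hold at every frequency. Section \ref{s5} shows how the answer depends on the frequency for general forcing. The proof of Theorem \ref{th6} is in the Appendix.

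\smallskip

\noindent{\bf C. Remarks on history.} \ Return maps of this kind go back to Afraimovich and Shilnikov \cite{AS}. Wang and Ott \cite{WO} used them when the two manifolds are separated, and Wang and Oksasoglu \cite{WOk} when they cross. The journal article \cite{WOk2} develops the latter theory further and also finds tangles made of one sink and one horseshoe. Concrete equations and numerical experiments are in \cite{W, WOk3}, and heteroclinic loops are treated in \cite{COW, R}. Sinks and tangencies are obtained at arbitrary frequency in \cite{COW, R}, so Theorem \ref{th3} is new only in dispensing with non-resonance. We know of no earlier result that gives single horseshoes at all frequencies, or on a set of density close to one. Takahasi and Wang \cite{TW} studied (\ref{fa}) with $|M|$ in place of $M$. There nothing escapes, and most parameters are non-uniformly expanding when $d$ is large.

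Several of our tools are borrowed. The canonical form is a version of those in \cite{SSTC}. The coding by strips follows \cite{Mo}, and the recoding uses the elementary equivalences of Williams \cite{Wi}. The metric in Theorem \ref{th2} is modelled on the classical one for the map $u\mapsto u^2-2$. The use of bounded variation in the Appendix comes from \cite{LY}, and the rescaling to the quadratic family is standard \cite{PT}.

\section{Equations and a Canonical Form}\label{s2}

\subsection{Equations of study}
Let $w=(x,y)\in\mathbb R^2$ and $\theta\in S^1=\mathbb R/2\pi\mathbb Z$. We consider
\begin{equation}\label{eq}
\frac{dw}{dt}=X(w)+\mu P(w,\theta),\qquad \frac{d\theta}{dt}=\omega .
\end{equation}
The functions $X$ and $P$ are $C^\infty$, $\omega>0$ is fixed, and $\mu>0$ is small. We assume:

\smallskip

{\bf (H1)} \ {\it $X(0)=0$ and $DX(0)={\rm diag}(-\alpha,\beta)$ with $0<\beta<\alpha$. The field $X$ has a homoclinic solution $\ell(t)$, which leaves the origin tangent to the positive $y$-axis and returns tangent to the positive $x$-axis.}

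\smallskip

With $u\wedge v=u_1v_2-u_2v_1$, the Melnikov function is
$$
M(\theta)=\int_{-\infty}^\infty e^{-\int_0^t{\rm div}X(\ell(\tau))\,d\tau}\,P(\ell(t),\theta+\omega t)\wedge X(\ell(t))\,dt .
$$

{\bf (H2)} \ {\it $M$ has a zero, and all its zeros are simple.}

\smallskip

The forcing is {\it sinusoidal} if $P=P_0(w)+P_1(w)\cos\theta+P_2(w)\sin\theta$. Then $M=m_0+m_1\cos(\theta-\theta_0)$ with $m_1\ge0$, and (H2) says that $|m_0|<m_1$. Conditions (H1) and (H2) are assumed throughout.

\smallskip

\noindent{\bf Notation:} \ $K$ is a positive constant, independent of $\mu$ and of the phase variables, which may change at each occurrence. $|E|$ is the Lebesgue measure of a set $E$.

\subsection{A canonical form around the saddle}

\begin{prop}\label{nf}
Near the origin there are coordinates, again called $(x,y)$, in which (\ref{eq}) reads
\begin{equation}\label{nfeq}
\dot x=x\,G(x,y,\theta,\mu),\qquad \dot y=y\big(\beta_\mu+xy\,h(x,y,\theta,\mu)\big),\qquad\dot\theta=\omega ,
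\end{equation}
with $G(0,0,\theta,0)=-\alpha$ and $\beta_0=\beta$. The coordinates, as well as $G$, $h$ and $\beta_\mu$, are smooth in all variables. For $\mu=0$ the change of coordinates is independent of $\theta$ and tangent to the identity.
\end{prop}

\pf The periodic orbit near the origin and its local invariant manifolds depend smoothly on $\mu$. We straighten the stable manifold to $\{y=0\}$ and the unstable one to $\{x=0\}$. Then $\dot x=xG$ and $\dot y=yG_1$. Replacing $y$ by $ye^{\varphi}$ preserves this form and adds to $G_1$ the derivative $\dot\varphi$ along solutions.

Let $\beta_\mu$ be the mean of $G_1(0,0,\theta,\mu)$. A first change, with $\omega\,\partial_\theta\varphi=\beta_\mu-G_1(0,0,\theta,\mu)$, makes $G_1=\beta_\mu$ on the periodic orbit. Next put
$$
\varphi^s(x,\theta,\mu)=\int_0^\infty(G_1-\beta_\mu)\,dt,\qquad
\varphi^u(y,\theta,\mu)=-\int_{-\infty}^0(G_1-\beta_\mu)\,dt ,
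$$
the integrals being taken along the solutions through $(x,0,\theta)$ and $(0,y,\theta)$ respectively. In the first integral, $x(t)$ and each of its derivatives in $(x,\theta,\mu)$ are $O(e^{-\alpha t/2})$. This follows by induction from the variational equations, since each inhomogeneous term has $x(t)$ or one of its lower derivatives as a factor. So $\varphi^s$ is smooth, and likewise $\varphi^u$.

Both functions vanish on the periodic orbit. For $\varphi=\varphi^s+\varphi^u$, the function $G_1+\dot\varphi-\beta_\mu$ therefore vanishes on $\{x=0\}$ and on $\{y=0\}$. Hence it is divisible by $xy$. \eop

\section{Derivation of the Return Maps}\label{s3}

Fix $\gamma$ with $1<\gamma<\alpha/\beta$, and put $d_\mu=\omega/\beta_\mu$. For a small fixed $\varepsilon$ we use the sections $\Sigma^+=\{x=\varepsilon\}$ and $\Sigma^-=\{y=\varepsilon\}$. In this section, every $O$-estimate of a function includes its derivatives up to order four in the variables indicated, except in (\ref{der}).

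\subsection{The passage near the saddle}

\begin{lemma}\label{loc}
Let $\varepsilon$ be small, $\mu\le\varepsilon$ and $0<y_0<\varepsilon$. The solution through $(\varepsilon,y_0,\theta_0)$ reaches $\Sigma^-$ at a point $(x_1,\varepsilon,\theta_1)$. As functions of $(\theta_0,\ln y_0,\mu)$,
$$
\theta_1=\theta_0+d_\mu\ln(\varepsilon/y_0)+O(y_0),\qquad x_1=O(y_0^\gamma).
$$
\end{lemma}

\pf Put $p=\ln x$ and use $\tau=\ln(y/y_0)$ as time. Then (\ref{nfeq}) becomes
$$
\frac{dp}{d\tau}=-\frac\alpha\beta+g,\qquad\frac{d\theta}{d\tau}=d_\mu+xy\,\tilde h,\qquad x=e^p,\quad y=y_0e^\tau .
$$
Here $g$ and $\tilde h$ are smooth in $(x,y,\theta,\mu)$, and $g=0$ when $x=y=\mu=0$. The right sides have bounded derivatives of every order in $(p,\theta,\ln y_0,\tau,\mu)$. Their first derivatives in $(p,\theta)$ are at most $K\varepsilon$, with $K$ independent of $\varepsilon$.

Apply Gronwall's inequality to the successive variational equations. The derivatives of $(p,\theta)$ in $(\theta_0,\ln y_0,\mu,\tau)$, of orders one to four, are bounded by a constant times $e^{K\varepsilon\tau}$. Also $p\le\ln\varepsilon-(\alpha/\beta-K\varepsilon)\tau$. For small $\varepsilon$ it follows that
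$$
x=O(e^{-\gamma\tau}),\qquad xy\,\tilde h=O(y_0e^{-(\gamma-1)\tau}).
$$
Evaluate the first estimate at $\tau=\ln(\varepsilon/y_0)$, and integrate the second up to that time. \eop

Solutions with $y_0\le0$ tend to the periodic orbit or leave along the other branch of its unstable manifold.

\subsection{The return map}
The flow along $\ell$ defines a map $(x,\theta)\mapsto(y_0,\theta_0)$ from $\Sigma^-$ to $\Sigma^+$. It is smooth in $(x,\theta,\mu)$ near $x=\mu=0$. At $x=\mu=0$ we have $y_0=0$ and $\theta_0=\theta+{\rm const}$.

For $x=0$, the number $y_0$ is the splitting between the unstable and the stable manifold. By Melnikov's formula \cite{Me}, after a rotation of the coordinate $\theta$ on $\Sigma^-$,
$$
\partial_\mu y_0\big|_{x=\mu=0}=k_0M(\theta),\qquad k_0>0 .
$$
Indeed, a first variation $\xi$ along $\ell$ satisfies $(\xi\wedge X)^{\textstyle\cdot}=({\rm div}X)\,\xi\wedge X+P\wedge X$, and $X$ points along the negative $x$-axis where $\ell$ meets $\Sigma^+$.

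Let $\nu=\frac12\min\{1,\gamma-1\}$ and $\delta=\mu^\nu$. On $\Sigma^-$ we write $x=\mu^{1+\nu}z$, and we let $\mathcal A=\{(\theta,z):|z|\le1\}$. We regard $\mu$ as a function of the {\it phase} $a=a(\mu)=d\ln\mu^{-1}+a_*$, where $a_*$ is a constant.

\begin{prop}\label{ret}
For a suitable $a_*$ and small $\mu$, the return map $\cF=\cF_\mu$ is defined on $\{F>0\}\subset\mathcal A$, takes values in $\mathcal A$, and is given by
$$
\theta_1=\theta+a-d_\mu\ln F+R(\theta,z,a,\ln F),\qquad z_1=Z(\theta,z,a,\ln F).
$$
Here $F=F(\theta,z,a)$, and as functions of $(\theta,z,a,s)$ with $s\le K$,
$$
F-M(\theta),\ \ d_\mu-d,\ \ R\ =\ O(\delta),\qquad Z=O(\delta e^s).
$$
\end{prop}

\pf Define $F$ by $y_0=k_0\mu F$. Derivatives in $a$ do not change the order of a power of $\mu$. So Taylor's formula gives $F=M+O(\delta)$ and $\theta_0=\theta+{\rm const}+O(\mu)$. Insert $\ln y_0=\ln(k_0\mu)+s$ in Lemma \ref{loc}. The term $(d_\mu-d)\ln(\varepsilon/k_0\mu)$ is $O(\mu\ln\mu^{-1})$, and we include it in $R$. Finally $z_1=O(\mu^{\gamma-1-\nu}e^{\gamma s})$, and $\gamma-1-\nu\ge\nu$. \eop

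We use two consequences. First, on compact subsets of $V\times[-1,1]$,
\begin{equation}\label{conv}
\cF(\theta,z)-(f_a(\theta),0)\to0\quad\text{in $C^4$, jointly in $(\theta,z,a)$, as $\mu\to0$.}
\end{equation}
Second, uniformly on the whole of $\{F>0\}$,
\begin{equation}\label{der}
F\,\partial_\theta\theta_1=M-dM'+O(\delta),\qquad F\,\partial_z\theta_1=O(\delta),\qquad|\nabla z_1|=O(\delta).
\end{equation}
Moreover $\theta_1\to+\infty$ and $z_1\to0$ as $F\to0$. Being induced by a flow, $\cF$ is a diffeomorphism onto its image.

As in \cite{WOk}, the {\it tangle} $\Lambda_\mu$ is the set of points of $\mathcal A$ at which $\cF^n$ is defined for all $n\in\mathbb Z$. Nothing is lost by making $\mathcal A$ thin. A solution that circles forever, in both time directions, in a fixed small neighborhood of the loop meets $\Sigma^-$ at points with $|x_{n+1}|\le K(|x_n|+\mu)^\gamma$. Hence $\sup|x_n|\le K\mu^\gamma<\mu^{1+\nu}$.

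Uniform hyperbolicity of $\Lambda_\mu$ means that there is an invariant splitting with uniform exponential rates and with angles bounded from below. The full shift is the shift on $\mathbb N^{\mathbb Z}$ with the product topology. The densities $\underline D$ and $\overline D$ are the lower and upper limits, as $T\to\infty$, of
$$
T^{-1}\,\big|\{t\in[0,T]:\ \Lambda_{e^{-t}}\text{ is a single horseshoe}\}\big| ,
$$
taken with inner and outer measure respectively.

\section{Dynamics of Homoclinic Tangles at Every Frequency}\label{s4}

\subsection{The limit maps}\label{s4.1}
The derivative $f'=1-dM'/M$ of $f=f_a$ does not depend on $a$. Since $f\to+\infty$ and $|f'|\to\infty$ at $\partial V$, the critical set is compact and meets every component of $V$. Also, fixed points of $f$ modulo $2\pi$ accumulate at every point of $\partial V$.

A point {\it escapes} if one of its iterates lies in $U$. Let $\Omega_a$ be the set of points all of whose iterates lie in $V$. We define two sets of phases in $S^1$:
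\begin{itemize}
\item $a\in\cH$ if every critical point of $f_a$ escapes, and $|(f_a^m)'|\ge2$ on $\Omega_a$ for some $m$;
\item $a\in\cT$ if $f_a$ maps some closed interval of $V$ into the interior of that interval.
\end{itemize}

\smallskip

\noindent{\bf A graph for $f$.} \ Suppose that every critical point escapes. If $c$ is critical and $f^n(c)\in U$, choose in reverse order closed intervals $B_{n-1},\dots,B_0\subset V$ with $f^j(c)\in\inter B_j$ and
\begin{equation}\label{chain}
f(B_j)\subset\inter B_{j+1}\quad(j<n-1),\qquad f(B_{n-1})\subset U .
\end{equation}
Finitely many of the sets $\inter B_0$ cover the critical set. Let $B$ be the union of all the intervals $B_j$ that belong to them. Every point of $B$ escapes, and stays in $B$ until it does.

The set $V\setminus B$ is a finite union of open intervals $J_i$ with disjoint closures. Each has at most one endpoint in $\partial V$. We call $i$ {\it outer} if $J_i$ has such an endpoint.

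The compact set $f(B)$ misses every $\overline{J_i}$, and $M-dM'\ne0$ on $\overline{J_i}$. So we can choose disjoint closed intervals $\hat J_i$, with $\overline{J_i}\subset\inter\hat J_i$, whose union $\hat J$ satisfies
\begin{equation}\label{hat}
\hat J\cap f(B)=\emptyset,\qquad M-dM'\neq0\ \text{ on }\hat J,\qquad \hat J_i\setminus\overline{J_i}\subset\inter B\cup U .
\end{equation}

Fix a lift to $\mathbb R$ of each component of $V$, and regard $f$ as real valued. An {\it edge} from $i$ to $j$ is an integer $k$ such that $\hat J_j+2\pi k\subset f(J_i)$. The map $f$ is monotone on $\hat J_i\cap V$, and each end of the image is $+\infty$ or a point of $f(B)$. By (\ref{hat}), if $k$ is not an edge then $\hat J_j+2\pi k$ is disjoint from this image. An outer vertex has infinitely many edges to every vertex.

\begin{lemma}\label{path}
If an infinite path starts at $i$, then some path leads from $i$ to an outer vertex.
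\end{lemma}

\pf By nested compact intervals, the infinite path gives a point of $J_i\cap\Omega_a$. If $i$ is not outer, the endpoints of $J_i$ lie in $B$ and escape. Let $n$ be the first time at which $f^n(\overline{J_i})\not\subset V$. This connected set contains a point of $V$ and a point outside $V$, so it meets an outer interval $J_j$. An orbit that goes from $\overline{J_i}$ to $J_j$ never visits $B$. It therefore defines a path from $i$ to $j$. \eop

For a square matrix $\mathbf A$ with entries in $\{0,1,\dots,\infty\}$, the {\it edge shift} is the shift on the bi-infinite paths of the graph that has $\mathbf A_{ij}$ edges from $i$ to $j$. Here $\infty$ stands for countably many. Call a row {\it full} if all its entries are $\infty$.

\begin{lemma}\label{shift}
Let $\mathbf A$ be a finite square matrix with at least one full row. Suppose that from every index some path leads to the index of a full row. Then the edge shift of $\mathbf A$ is topologically conjugate to the full shift on $\mathbb N$.
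\end{lemma}

\pf We use the convention $0\cdot\infty=0$. The edge shifts of $\mathbf{RS}$ and $\mathbf{SR}$ are always conjugate. To see this, label each edge of $\mathbf{RS}$ by a pair $(r,s)$ of consecutive edges of $\mathbf R$ and $\mathbf S$, and regroup
$$
\cdots(r_0s_0)(r_1s_1)\cdots\ \longmapsto\ \cdots(s_0r_1)(s_1r_2)\cdots .
$$
Each coordinate on either side depends on two coordinates of the other side, so this is a homeomorphism.

Let $I$ be the set of indices of full rows. Let $\mathbf S$ be the identity matrix with the rows in $I$ replaced by full rows. No column of $\mathbf A$ is zero, so $\mathbf{SA}=\mathbf A$. In $\mathbf{AS}$, row $i$ is full if there is an edge from $i$ to $I$, and equals row $i$ of $\mathbf A$ otherwise. Thus $\mathbf{AS}$ satisfies the hypothesis, and it has more full rows than $\mathbf A$ unless all rows were already full.

After finitely many steps we reach the matrix with all entries $\infty$. It is the product of a column of $\infty$'s and a row of $1$'s. The reverse product is the $1\times1$ matrix $(\infty)$. \eop

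\subsection{Tangles that are a single horseshoe}

\begin{theorem}[{\bf A criterion}]\label{th1}
The sets $\cH$ and $\cT$ are open. Let $\cH_0\subset\cH$ and $\cT_0\subset\cT$ be compact. Then for all sufficiently small $\mu$:

(a) if $a(\mu)\in\cH_0$, then $\Lambda_\mu$ is a single horseshoe;

(b) if $a(\mu)\in\cT_0$, then $\cF$ maps a closed rectangle into its interior, and $\cF|_{\Lambda_\mu}$ is not conjugate to the full shift.

\noindent In particular,
$$
\frac{|\cH|}{2\pi}\le\underline D\le\overline D\le1-\frac{|\cT|}{2\pi}.
$$
\end{theorem}

\pf For (a), fix $a_0\in\cH$ and use the graph of $f=f_{a_0}$. It suffices to treat small $\mu$ with $a(\mu)$ close to $a_0$ modulo $2\pi$. We subtract the relevant multiple of $2\pi$ from $\theta_1$.

\smallskip

\noindent{\it Step 1. Location of the tangle.} \ By (\ref{conv}) the inclusions (\ref{chain}) persist for $\cF$, so every point with $\theta\in B$ leaves the domain. If $F>0$ then $\theta\in B\cup\hat J$. Hence every infinite forward orbit lies in $\hat J\times[-1,1]$.

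\smallskip

\noindent{\it Step 2. Horizontal curves.} \ Call a vector horizontal if its slope is at most $1$ in absolute value. Call a curve horizontal if it is the graph of a $1$-Lipschitz function. Along a horizontal curve over $\hat J_i$, (\ref{der}) and (\ref{hat}) give
\begin{equation}\label{stretch}
\Big|\frac{d\theta_1}{d\theta}\Big|\ge\frac1{KF},\qquad\Big|\frac{dz_1}{d\theta_1}\Big|\le K\delta .
\end{equation}
The part of the curve where $F>0$ is a single arc, because $F$ is monotone along the curve near a zero of $M$. The image of this arc is a horizontal curve. Its range in $\theta_1$ has ends close to those of $f(\hat J_i\cap V)$, an infinite end remaining infinite. So the image crosses the rectangle $(\hat J_j+2\pi k)\times[-1,1]$ completely if $k$ is an edge from $i$ to $j$, and misses it otherwise.

To each such edge $e$ we attach the set
$$
R_e=\{(\theta,z):\ \theta\in\hat J_i,\ F>0,\ \theta_1\in\hat J_j+2\pi k\}.
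$$
These sets are compact, pairwise disjoint, and locally finite in $\{F>0\}$. Every orbit in $\Lambda_\mu$ thus has a bi-infinite path as its itinerary, and the itinerary depends continuously on the orbit.

\smallskip

\noindent{\it Step 3. Expansion.} \ Let $m$ be as in the definition of $\cH$. We claim that, along every infinite forward orbit, $D\cF^m$ multiplies the $\theta$-component of horizontal vectors by at least $\frac32$ in absolute value.

Suppose this fails for a sequence with $\mu\to0$ and $a\to a_0$. Pass to a subsequence along which the $j$-th angular coordinates converge to $\vartheta_j\in\overline V\cap\hat J$ for every $j$. If all $\vartheta_j$ lie in $V$, then $\vartheta_0\in\Omega_{a_0}$, and the factors converge to $|(f^m)'(\vartheta_0)|\ge2$.

Otherwise let $j$ be the first index with $\vartheta_j\in\partial V$. If $j<m$, the factors tend to infinity by (\ref{stretch}). If $j\ge m$, they converge to $|(f^m)'(\vartheta_0)|$. In this case $f^j$ is a local diffeomorphism at $\vartheta_0$, and fixed points accumulate at $\vartheta_j$. So $\vartheta_0$ is a limit of points of $\Omega_{a_0}$, and again $|(f^m)'(\vartheta_0)|\ge2$. This proves the claim.

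The same argument applies to the maps $f_a$ themselves for $a$ near $a_0$. Since escape of the critical set is an open condition, $\cH$ is open.

Horizontal cones are invariant and uniformly expanded. By (\ref{der}), a vector that lies outside the horizontal cone together with its image is contracted by a factor $K\delta$. The usual cone argument now shows that $\Lambda_\mu$ is uniformly hyperbolic. Unstable directions have slope $O(\delta)$ and stable directions have slope at least $1$, so the angles are bounded from below.

\smallskip

\noindent{\it Step 4. Coding.} \ By Step 2 every finite path is realized by an orbit segment. By compactness of the sets $R_e$, every bi-infinite path is realized by an orbit.

Suppose two orbits have the same path, and let $(\Delta\theta_n,\Delta z_n)$ be their difference at time $n$. If $|\Delta\theta_n|>|\Delta z_n|$ for some $n$, join the two points by a straight segment. By Step 2 the whole segment follows the same forward path. By Step 3 the lengths of its images tend to infinity, which is impossible. Hence $|\Delta\theta_n|\le|\Delta z_n|$ for all $n$.

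Extended by zero to $\{F\le0\}$, the function $z_1$ is $K\delta$-Lipschitz. So $|\Delta z_{n+1}|\le K\delta|\Delta z_n|$ for all $n\in\mathbb Z$. The differences are bounded, and therefore the two orbits coincide.

If a sequence of paths converges, then at each time the corresponding orbits eventually lie in one compact set $R_e$. Any limit of them realizes the limit path. So the inverse of the coding is continuous, and $\cF|_{\Lambda_\mu}$ is conjugate to the edge shift of the graph.

Delete the vertices at which no infinite path starts. This does not change the edge shift, and it keeps all outer vertices. By Lemma \ref{path}, Lemma \ref{shift} applies to the remaining graph. This proves (a).

\smallskip

For (b), $\cT$ is clearly open. If $f_a(I)\subset\inter I$, then by (\ref{conv}) $\cF$ maps $Q=I\times[-1,1]$ into $\inter Q$. The set $\bigcap_n\cF^n(Q)$ is a non-empty compact subset of $\Lambda_\mu\cap\inter Q$, and it contains all periodic points in $Q$. If $\Lambda_\mu$ were conjugate to the full shift, periodic points would be dense in it. Then $\Lambda_\mu\cap\inter Q$ would equal this compact set. But $\mathbb N^{\mathbb Z}$ has no non-empty compact open subset.

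The bounds on the densities follow because $a$ is an affine function of $\ln\mu^{-1}$. \eop

\subsection{Sinusoidal forcing}

\begin{theorem}[{\bf Single horseshoes at every frequency}]\label{th2}
Let $M=m_0+m_1\cos(\theta-\theta_0)$ with $|m_0|<m_1$, and let $\omega>0$ be arbitrary. Then $f_a$ has exactly one critical point $c$, it is non-degenerate, and every $a$ with $f_a(c)\in U$ belongs to $\cH$. Consequently there are infinitely many disjoint intervals of $\mu$, accumulating at $0$, on which the tangle is a single horseshoe, and
$$
\underline D\ge\frac1\pi\arccos\frac{m_0}{m_1}.
$$
\end{theorem}

\pf Rotating $\theta$ and shifting $a$, we may assume that $M=\cos\theta-\cos b$ with $0<b<\pi$. Then $V=(-b,b)$ and $|U|=2\arccos(m_0/m_1)$. On $V$ put $\xi=b+\theta$, $\xi^*=b-\theta$ and
$$
\psi=-\ln M=-\ln\Big(2\sin\frac\xi2\,\sin\frac{\xi^*}2\Big).
$$
Since $\xi+\xi^*<2\pi$, we have $\cot(\xi^*/2)>-\cot(\xi/2)$. Therefore
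$$
\psi'=\frac12\cot\frac{\xi^*}2-\frac12\cot\frac\xi2>-\cot\frac\xi2,\qquad
\psi''>\frac1{4\sin^2(\xi/2)},
$$
and so
\begin{equation}\label{convex}
2\xi\psi''+\psi'>\frac{\xi-\sin\xi}{2\sin^2(\xi/2)}>0 .
\end{equation}
As $f''=d\psi''>0$, there is exactly one critical point $c$, a non-degenerate minimum. Consider
$$
\Phi(\theta)=\xi\,f'(\theta)^2-\big(f(\theta)-f(c)\big).
$$
We have $\Phi(c)=0$ and $\Phi'=d\,(2\xi\psi''+\psi')\,f'$. By (\ref{convex}), $\Phi'$ has the sign of $f'$. Hence $\Phi\ge0$ on $V$, whatever the value of $d$.

Now let $f(c)\in U$. Choose the lift with $b-2\pi<f(c)<-b$, and put $\eta=-b-f(c)>0$. Let $\xi_0,\xi_1,\dots\in(0,2b)$ be the coordinates of an orbit in $\Omega_a$, starting at $\theta$. The value $f(\theta)$ lies in $V+2\pi k$ with $k\ge0$, so $f(\theta)-f(c)\ge\xi_1+\eta$. Thus $f'(\theta)^2\ge(\xi_1+\eta)/\xi_0$. Multiplying along the orbit gives
$$
|(f^n)'(\theta)|^2\ge\frac{\xi_n+\eta}{\xi_0}\prod_{j=1}^{n-1}\Big(1+\frac\eta{\xi_j}\Big)\ge\frac\eta{2\pi}\Big(1+\frac\eta{2\pi}\Big)^{n-1}.
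$$
So $a\in\cH$. These phases form an interval of length $|U|$, and Theorem \ref{th1} gives the rest. \eop

\noindent{\bf Remark:} \ The proof applies to any $M$ for which $V$ is one interval and $2\xi\psi''+\psi'>0$, with $\xi$ the distance to the left end of $V$. Indeed, this inequality forces $f''>0$ wherever $f'=0$, so the critical point is unique.

\subsection{Sinks and tangencies}

\begin{theorem}[{\bf Sinks and homoclinic tangency}]\label{th3}
Let $\omega>0$ be arbitrary.

(a) There is an interval of phases such that $\cF$ has an attracting fixed point whenever $\mu$ is small and $a(\mu)$ lies in it.

(b) Suppose that $f_a$ has a non-degenerate critical point, as it does for sinusoidal forcing. Then there are a phase $a_0$ and amplitudes $\mu_n$, with $a(\mu_n)-2\pi n\to a_0$, at which a dissipative saddle fixed point of $\cF$ has a quadratic homoclinic tangency. The tangency unfolds with non-zero speed.
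\end{theorem}

\pf (a) Choose a critical point $c$ and a phase for which $f_a(c)=c$ modulo $2\pi$. The fixed point $(c,0)$ of the limit map has both eigenvalues zero. It persists by (\ref{conv}).

(b) Let $c$ be the non-degenerate critical point. For a large integer $k$ and $|a|\le4\pi$, the equation $f_a(p)=p+2\pi k$ has a solution $p(a)$ close to a chosen point of $\partial V$. There $|f'|$ is large, so $|p'(a)|\le\frac12$. The function $f_a(c)-p(a)$ has derivative at least $\frac12$, and hence takes a value in $2\pi\mathbb Z$ at some $a_0\in(-4\pi,4\pi)$.

The inverse branch of $f_{a_0}$ that fixes $p$ is a contraction of $[p-2\pi,p+2\pi]$. So an iterate of $f_{a_0}$ maps a small interval near $p$ diffeomorphically onto a neighborhood of $c$.

For the limit map, $(p(a),0)$ is a hyperbolic fixed point with local stable manifold $\{\theta=p(a)\}$ and local unstable manifold $\{z=0\}$. These manifolds depend smoothly on $a$ and continuously on the family of maps; see \cite[Appendix 1]{PT}. By (\ref{conv}), $\cF$ has a dissipative saddle whose stable manifold contains a graph $\theta=w^s(z,a)$, and whose unstable manifold contains a graph $z=w^u(\theta,a)$ over a neighborhood of $c$. As $\mu\to0$ we have $w^s\to p(a)$ and $w^u\to0$ in $C^2$.

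With $(\theta_1,z_1)=\cF(\theta,w^u(\theta,a))$, put $g(\theta,a)=\theta_1-w^s(z_1,a)$, reduced modulo $2\pi$. Then $g\to f_a(\theta)-p(a)$ in $C^2$. For the limit function, $g=\partial_\theta g=0$ at $(c,a_0)$, while $\partial_\theta^2g\ne0$ and $\partial_ag\ne0$ there. So this solution of $g=\partial_\theta g=0$ is non-degenerate, and it persists near $a_0+2\pi n$ for all large $n$. It is the required tangency. \eop

\noindent{\bf Remark:} \ These are tangencies of the kind from which strange attractors with SRB measures are derived in \cite{WOk}, by way of \cite{MV, BY}.

\section{General Forcing Functions and the Role of the Frequency}\label{s5}

The sets $\cH$ and $\cT$ depend only on the pair $(M,d)$. Rotating $M$, or multiplying it by a positive constant, merely rotates them. So only the shape of $M$ matters below.

\subsection{Tangles that are never a single horseshoe}

\begin{theorem}[{\bf Sinks at every amplitude}]\label{th4}
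Let $X$ satisfy (H1), and let $\omega>0$. There is a forcing $P=P_0(w)\mathcal Q(\theta)$, with $\mathcal Q$ a trigonometric polynomial, such that (H2) holds and $\Lambda_\mu$ contains an attracting fixed point for all sufficiently small $\mu$. The same is true of every forcing that is $C^1$-close to $P$.
\end{theorem}

\pf Let $M_*(\theta)=e^{3\theta/(2d)}$ on $I=[0,\frac32\pi]$, and extend it to a smooth function on $S^1$ with two simple zeros. On $I$ the function $d\ln M_*$ increases by $\frac94\pi$, and $1-dM_*'/M_*=-\frac12$.

Let $M$ be $C^1$-close to $M_*$. Then $d\ln M$ increases by more than $2\pi$ on $I$, and $|f'|<\frac34$ there. So for every $a$ the map $f_a$ has an attracting fixed point, modulo $2\pi$, in $\inter I$. By (\ref{conv}) and compactness of the circle of phases, $\cF$ has an attracting fixed point for all small $\mu$.

We take $M$ to be a trigonometric polynomial, of degree $n$ say, and realize it by a forcing. Put
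$$
\rho(t)=e^{-\int_0^t{\rm div}X(\ell(\tau))\,d\tau}\,P_0(\ell(t))\wedge X(\ell(t)).
$$
The $j$-th Fourier coefficient of the Melnikov function of $P_0\mathcal Q$ is that of $\mathcal Q$ multiplied by $\int\rho(t)e^{ij\omega t}\,dt$. Choose $P_0$ so that $\rho$ is a narrow non-negative bump. Then these multipliers are non-zero for $|j|\le n$, and we can solve for $\mathcal Q$. \eop

\noindent{\bf Remark:} \ The example does not depend on a special choice of $P_0$. The function $\rho$ decays exponentially, so its Fourier transform is analytic. Hence any $P_0$ with $\int\rho\ne0$ serves at all but countably many frequencies. This includes the analytic profiles $P_0$ considered in \cite{WOk}.

\subsection{Low frequency}

\begin{theorem}[{\bf Density one at low frequency}]\label{th5}
Let $M_*$ satisfy (H2). If $M\to M_*$ in $C^1$ and $d\to0$, then $|\cH|\to2\pi$, and hence $\underline D\to1$. This applies in particular as $\omega\to0$ with $X$ and $P$ fixed, provided the Melnikov function for $\omega=0$ satisfies (H2).
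\end{theorem}

\pf Fix $a$ such that no multiple $ja$, $j\ge1$, is congruent modulo $2\pi$ to a difference of two zeros of $M_*$, equal or not. This excludes only countably many phases, and it makes $a/2\pi$ irrational. By Fatou's lemma it suffices to show that $a\in\cH$ when $(M,d)$ is close to $(M_*,0)$.

By minimality of the rotation and compactness, there are $m$ and $\eta>0$ such that
\begin{equation}\label{rot}
\min_{1\le j\le m}M_*(\theta+ja)\le-\eta\qquad\text{for every }\theta .
\end{equation}
Call $\theta\in V$ {\it deep} if $M(\theta)<d^2$. At deep points $|f'|\ge(Kd)^{-1}$. At all other points of $V$ we have $f(\theta)=\theta+a+o(1)$. By (\ref{rot}), any $m$ consecutive points of an orbit in $\Omega_a$ include a deep one.

Suppose $|f'(\theta)|<\frac12$. Then $\theta$ is not deep, and $M(\theta)\le Kd$. So $\theta=s+o(1)$ for some zero $s$ of $M_*$. None of the points $s+ja$, $1\le j\le m$, is a zero of $M_*$. By induction, the first $m$ iterates of $\theta$ follow these points, and are not deep, for as long as they remain in $V$. By (\ref{rot}), $\theta$ escapes.

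Thus all critical points escape, and $|f'|\ge\frac12$ on $\Omega_a$. It follows that $|(f^m)'|\ge2^{-m}(Kd)^{-1}\ge2$ on $\Omega_a$ for small $d$. \eop

\subsection{High frequency}
As $\omega\to\infty$ the oscillating part of $M$ becomes small. As in \cite{WOk}, the autonomous part of the forcing must be adjusted with $\omega$ if (H2) is to hold. We therefore let the shape of $M$ range over a neighborhood of a given one.

\begin{theorem}[{\bf The sharp density at high frequency}]\label{th6}
Let $M_*$ satisfy (H2), and suppose that its critical points in $\{M_*>0\}$ are non-degenerate. There is a $C^3$-neighborhood $\mathcal N$ of $M_*$ on which the following hold uniformly.

(a) There is a constant $K$ such that, for all large $d$,
$$
1-\frac Kd\le\underline D\le\overline D\le1-\frac1{Kd}.
$$

(b) Suppose that $M_*$ has only one critical point in $\{M_*>0\}$, and let $c_M$ be the maximum point of $M$. Then each of the four numbers $1-\underline D$, $1-\overline D$, $1-|\cH|/2\pi$ and $|\cT|/2\pi$ equals
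$$
\frac9{4\pi}\,\frac{M(c_M)}{|M''(c_M)|}\,\frac1d+o\Big(\frac1d\Big),\qquad d\to\infty .
$$
\end{theorem}

\pf The proof is given in the Appendix. Its outline is as follows. For large $d$, escape of the critical points alone implies $a\in\cH$. A critical orbit that does not escape must, for almost every $a$, come within $K/d$ of the critical set, and this happens on a set of phases of measure $O(1/d)$. In case (b) we follow the orbit past that encounter. It still escapes for most phases, unless the encounter occurs at the first step and the rescaled map is close to $u\mapsto u^2+t$ with $-2\le t\le\frac14$. \eop

For sinusoidal forcing $M(c_M)/|M''(c_M)|=1+m_0/m_1$, and we obtain (\ref{sharp}). Part (b) also covers forcings for which $M$ is $C^3$-close to a sinusoid after normalization.

\subsection{What remains open}\label{s5.4}
For sinusoidal forcing we now have $0<\underline D\le\overline D<1$ at every frequency, the last inequality because a superattracting fixed point gives a phase in $\cT$. At high frequency, the amplitudes that we have classified neither as a single horseshoe nor as having an attractor have density $o(1/\omega)$.

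We have not proved that this density is zero at a fixed frequency, nor that $\underline D=\overline D$. Both would follow if almost every phase outside $\cH$ had a periodic trapping interval. This appears to need a parameter analysis like that of Lyubich \cite{L} for the quadratic family. We also make no claim about the structure of the attractors in Theorem \ref{th1}(b).

\appendix

\section{Proof of Theorem \ref{th6}}

In this appendix $K$ is independent of $M\in\mathcal N$ and of $d$, which is large. We write $f_0=\theta-d\ln M$, so that $f_a=f_0+a$.

\subsection{Escape implies expansion}
Let $W$ be the $r_0$-neighborhood of the critical points of $M_*$ in $\{M_*>0\}$. Take $r_0$ small, then $\mathcal N$ small, then $d$ large. From $f'=1-dM'/M$ we see that $f$ has exactly one critical point in each component of $W$, and
\begin{gather}
K^{-1}d\le|f''|\le Kd,\qquad|f'''|\le Kd\qquad\text{on }W,\label{inW}\\
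|f'|\ge\frac d{KM},\qquad|f''|\le\frac{Kd}{M^2},\qquad|f'''|\le\frac{Kd}{M^3}\qquad\text{on }V\setminus W.\label{outW}
\end{gather}
The constant in (\ref{inW}) is independent of $r_0$.

\begin{lemma}\label{A1}
For large $d$, if every critical point of $f_a$ escapes, then $a\in\cH$.
\end{lemma}

\pf Let $Sf=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative. We first check that
\begin{equation}\label{schw}
2Sf+1<(f')^2\qquad\text{wherever }f'\ne0 .
\end{equation}
On $W$ we have $|f'|\le Kdr_0$. For small $r_0$, (\ref{inW}) then gives $2Sf\le-(Kr_0)^{-2}<-1$. On $V\setminus W$, (\ref{outW}) gives $2Sf+1\le K/M^2$, while $(f')^2\ge d^2/(KM)^2$.

Inequality (\ref{schw}) says that $f$ has negative Schwarzian derivative in the coordinate $e^\theta$. In this coordinate the Poincar\'e metric of an interval $J=(l,r)$ is $\rho_J(\theta)\,d\theta$, where
$$
\rho_J(\theta)=\tfrac12\coth\tfrac{\theta-l}2+\tfrac12\coth\tfrac{r-\theta}2 .
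$$
This expression is invariant under translations. A diffeomorphism between intervals with negative Schwarzian derivative does not contract their Poincar\'e metrics \cite[Chapter IV.1]{MS}.

Use the intervals of Sect.~\ref{s4.1}. Since $\overline{J_i}\subset\inter\hat J_i$, there is $\lambda>1$ such that $\rho_{J_i}\ge\lambda\rho_{\hat J_i}$ on $J_i$ for all $i$. Let $\theta\in\Omega_a\cap J_i$ and $f(\theta)\in J_j+2\pi k$. Then $k$ is an edge, so a subinterval $J'\ni\theta$ of $J_i$ is mapped diffeomorphically onto $\inter\hat J_j+2\pi k$. Hence
$$
\rho_{\hat J_j}(f(\theta)-2\pi k)\,|f'(\theta)|\ge\rho_{J'}(\theta)\ge\rho_{J_i}(\theta)\ge\lambda\,\rho_{\hat J_i}(\theta).
$$
On $J_i$ the density $\rho_{\hat J_i}$ is bounded above and below. So $|(f^n)'|$ grows exponentially, uniformly on $\Omega_a$. \eop

\subsection{Sums over itineraries}
Let $4\le L\le N\le d$. Let $I\subset V$ be an interval on which $|f'|\ge N$, and let $E\subset\mathbb R$ be an interval of length $4\pi$. Put
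$$
w_k(I,E)=\sup\big\{(|f'(\theta)|-2)^{-1}:\ \theta\in I,\ f_0(\theta)\in E+2\pi k\big\},
$$
with $\sup\emptyset=0$. We claim that
\begin{equation}\label{sum}
\sum_kw_k(I,E)\le\frac L{L-2}\,\frac{|I|}{2\pi}+\frac KN ,
\end{equation}
where $K$ is independent of $L$ and $N$.

To prove this, regard $\phi=(|f'|-2)^{-1}$ as a function of $s=f_0(\theta)$, and extend it by zero outside $f_0(I)$. Its supremum on $E+2\pi k$ is at most its mean plus its variation on that interval. The means add up to
$$
\frac1{2\pi}\int\phi\,ds=\frac1{2\pi}\int_I\frac{|f'|}{|f'|-2}\,d\theta\le\frac L{L-2}\,\frac{|I|}{2\pi}.
$$
The variations add up to at most three times the total variation of $\phi$. On each component of $I\cap W$, $\phi$ is monotone and at most $2/N$. Off $W$ we have $|f''|/(|f'|-2)^2\le K/d$ by (\ref{outW}). The jumps at the ends of $I$ are at most $2/N$. So the total variation is at most $K/N$, which proves (\ref{sum}).

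Let $\cZ=\{|f'|\le L\}$, and call the components of $V\setminus\cZ$ {\it laps}. Their number is bounded. Since $|V|$ is bounded away from $2\pi$, (\ref{sum}) with $N=L$ allows us to fix $L$ and $q<1$ such that
\begin{equation}\label{q}
\sum_{\text{laps }I}\ \sum_kw_k(I,E)\le q\qquad\text{for every }E .
\end{equation}
From now on $K$ may depend on $L$, but not on $N$. The set $\cZ$ consists of one interval around each critical point, and $|\cZ|\le K/d$.

\begin{lemma}\label{A2}
Let $A$ be an interval of phases with $|A|\le2\pi$. Let $\zeta:A\to\mathbb R$ be $C^1$, with $|\zeta'|\ge D\ge\frac12$ and $|\zeta(A)|\le2\pi$. Let $Y(\zeta)$ be the set of $a\in A$ for which $\zeta(a)$ does not escape under $f_a$.

(a) Up to a null set, $Y(\zeta)$ is covered by countably many intervals $A_\sigma\subset A$ with the following property. On $A_\sigma$, some iterate $\zeta_\sigma(a)=f_a^{n_\sigma}(\zeta(a))$ lies in $\cZ$ and satisfies $|\zeta_\sigma'|\ge D_\sigma$, where $\sum_\sigma D_\sigma^{-1}\le K/D$. In particular $|Y(\zeta)|\le K/(dD)$.

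(b) Suppose in addition that $|\zeta(A)|\le1/N$, and that $|f'|>N$ on the part of $\zeta(A)$ in $V$, where $L\le N\le d$. Then $|Y(\zeta)|\le K/(dDN)$.
\end{lemma}

\pf Let $V_i$ be the chosen lifts of the components of $V$. Splitting $A$ into boundedly many pieces and discarding those mapped into $U$, we may assume that $\zeta_0=\zeta$ takes values in one $\overline{V_i}$. For each $i$, choose an interval $E_i$ of length $4\pi$ that contains $\overline{V_i}-A$.

We say that step $j$ has the {\it symbol} $(I,i,k)$ if $\zeta_j(a)$ lies in the lap $I$ and
$$
\zeta_{j+1}(a):=f_a(\zeta_j(a))-2\pi k\in\overline{V_i}.
$$
The {\it weight} of this symbol is $w_k(I,E_i)$. As long as $|\zeta_j'|\ge\frac12$, we have
\begin{equation}\label{grow}
|\zeta_{j+1}'|\ge|f'(\zeta_j)|\,|\zeta_j'|-1\ge\big(|f'(\zeta_j)|-2\big)|\zeta_j'|\ge\frac{|\zeta_j'|}{w_k(I,E_i)} .
\end{equation}
In particular the derivative never decreases. By induction, the phases that follow a given word of $n$ symbols form an interval. On it $\zeta_n$ is monotone, and $|\zeta_n'|$ is at least $D$ divided by the product of the weights.

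Let $\Pi_n(i)$ be the sum of these products over all words of length $n$ that end in $\overline{V_i}$. Summing over the last symbol and using (\ref{q}), we get
$$
\Pi_{n+1}(i)\le q\max_{i'}\Pi_n(i'),\qquad\text{so}\qquad\Pi_n(i)\le q^n .
$$
Hence the phases that follow some word of length $n$ have measure at most $Kq^n/D$. Those whose orbit stays in $V\setminus\cZ$ forever form a null set. Those whose orbit reaches $\partial V$ before $\cZ$ form a countable set.

For every other phase in $Y(\zeta)$ the orbit reaches $\cZ$. Let $\sigma$ record the word followed until then and the component of $\cZ$ that is reached. Let $D_\sigma$ be $D$ divided by the product of the weights. Then $\sum D_\sigma^{-1}\le K\sum_nq^n/D$ and $|A_\sigma|\le|\cZ|/D_\sigma$. This proves (a).

In case (b) the empty word does not occur, since $\zeta(A)$ misses $\cZ$. In the weight of the first symbol we may replace $I$ by $I\cap\zeta(A)$. By (\ref{sum}) this gives $\Pi_1(i)\le K/N$. So all the sums above gain a factor $K/N$. \eop

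\subsection{Proof of part (a)}
Apply Lemma \ref{A2}(a) to $\zeta(a)=f_a(c)$, with $D=1$, for each critical point $c$. Together with Lemma \ref{A1}, this gives $|\cH|\ge2\pi-K/d$.

For the other bound, fix a critical point $c$ and put $\kappa=f''(c)$. Introduce
$$
u=\frac\kappa2(\theta-c),\qquad t=\frac\kappa2\big(f_a(c)-c\big),
$$
where $f_a(c)-c$ is reduced modulo $2\pi$. By (\ref{inW}), on bounded sets of $(u,t)$ the map $f_a$ becomes
\begin{equation}\label{quad}
u\mapsto u^2+t+O(1/d)\quad\text{in }C^1,\qquad\text{and}\qquad f'=2u+O(1/d).
\end{equation}
Let $-2<t<\frac14$, and let $b$ be slightly smaller than the larger fixed point of $u^2+t$. Then $u^2+t$ maps $[-b,b]$ into its interior. So, for large $d$, any given compact subinterval of $(-2,\frac14)$ corresponds to phases in $\cT$. Since $dt/da=\kappa/2$,
\begin{equation}\label{Tlow}
|\cT|\ge\frac{9}{2|\kappa|}\,(1-o(1)).
\end{equation}
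As $|\kappa|\le Kd$, part (a) follows from Theorem \ref{th1}.

\subsection{Proof of part (b)}
Now there is only one critical point $c$, and
$$
\kappa=d\,\frac{|M''(c_M)|}{M(c_M)}\,(1+o(1)).
$$
Let $Y$ be the set of phases for which $c$ does not escape. By Lemma \ref{A1}, (\ref{Tlow}) and Theorem \ref{th1}, it remains to prove that
\begin{equation}\label{goal}
|Y|\le\frac9{2\kappa}+o\Big(\frac1d\Big).
\end{equation}
Fix a large $N$ and a small $\eta>0$, and take $d$ large depending on both. We may assume that $v(a)=f_a(c)$ lies in $V$. There are two cases.

\smallskip

{\it Case 1: $|f'(v(a))|\le N$.} \ By (\ref{quad}), $|t|\le N$. The phases with $-2-\eta<t<\frac14+\eta$ have measure $(\frac94+2\eta)\frac2\kappa$.

On the two remaining intervals of $t$, consider $g_1(t)=t$ and $g_{j+1}=g_j^2+t$. Then $g_j\to+\infty$ uniformly, and $g_{j+1}'=2g_jg_j'+1$. For $t>\frac14$ all $g_j$ are positive, so $g_j'\ge1$. For $t<-2$ we have $g_2'=2t+1<-3$, and $g_j>2$ for $j\ge2$, so $g_j'<-3$ for $j\ge2$. Choose $n$ such that $g_n\ge N$ on both intervals.

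By (\ref{quad}), for large $d$ the curve $\zeta(a)=f_a^n(c)$ satisfies the hypotheses of Lemma \ref{A2}(b), with $D=\frac12$, on each of the two intervals. So they contribute at most $K/(dN)$ to $|Y|$.

\smallskip

{\it Case 2: $|f'(v(a))|>N$.} \ These phases form two intervals. Apply Lemma \ref{A2}(a) to $\zeta=v$ on each of them. We obtain intervals $A_\sigma$ with $n_\sigma\ge1$ and $\sum D_\sigma^{-1}\le K$. By (\ref{grow}), $|\zeta_\sigma'|\ge N-2$. So, increasing $D_\sigma$ if necessary, we may assume that $D_\sigma\ge N-2$.

The part of $A_\sigma$ where $|f'(\zeta_\sigma)|<N^{-1/2}$ has measure at most $KN^{-1/2}/(dD_\sigma)$, by (\ref{inW}). The rest consists of at most two intervals. On each of them the curve $\tilde\zeta(a)=f_a(\zeta_\sigma(a))$ satisfies
$$
|\tilde\zeta'|\ge N^{-1/2}D_\sigma-1\ge\tfrac12N^{-1/2}D_\sigma\ge\tfrac12,\qquad|\tilde\zeta(a)-v(a)|\le L|\cZ|\le\frac Kd .
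$$
Since $|A_\sigma|\le K/d$, the image of $\tilde\zeta$ has length at most $K/d$.

By (\ref{inW}), at every point within $K/d$ of the set $\{|f'|\le N/2\}$ we have $|f'|\le N/2+K\le N$. Since $|f'(v(a))|>N$, it follows that $|f'|>N/2$ on the part of the image of $\tilde\zeta$ in $V$. So Lemma \ref{A2}(b) applies, with $N/2$ in place of $N$, and gives
$$
|Y(\tilde\zeta)|\le\frac K{d\,N^{-1/2}D_\sigma\,N}=\frac{KN^{-1/2}}{dD_\sigma}.
$$
Summing over $\sigma$, Case 2 contributes at most $KN^{-1/2}/d$ to $|Y|$.

\smallskip

Altogether, for all sufficiently large $d$,
$$
|Y|\le\frac9{2\kappa}+\frac{K(\eta+N^{-1/2})}d .
$$
Since $\eta$ can be taken arbitrarily small and $N$ arbitrarily large, (\ref{goal}) follows. This completes the proof of Theorem \ref{th6}. \eop

\begin{thebibliography}{WOk3}

\bibitem[AS]{AS} V. S. Afraimovich and L. P. Shilnikov, The ring principle in problems of interaction between two self-oscillating systems, {\it J. Appl. Math. Mech.} {\bf 41} (1977).

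\bibitem[BY]{BY} M. Benedicks and L.-S. Young, Sinai--Bowen--Ruelle measures for certain H\'enon maps, {\it Invent. Math.} {\bf 112} (1993), 541--576.

\bibitem[COW]{COW} F. Chen, A. Oksasoglu and Q. Wang, Heteroclinic tangles in time-periodic equations, {\it J. Differential Equations} {\bf 254} (2013), 1137--1171.

\bibitem[LY]{LY} A. Lasota and J. A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, {\it Trans. Amer. Math. Soc.} {\bf 186} (1973), 481--488.

\bibitem[L]{L} M. Lyubich, Almost every real quadratic map is either regular or stochastic, {\it Ann. of Math.} {\bf 156} (2002), 1--78.

\bibitem[Me]{Me} V. K. Melnikov, On the stability of the center for time periodic perturbations, {\it Trans. Moscow Math. Soc.} {\bf 12} (1963), 1--57.

\bibitem[MS]{MS} W. de Melo and S. van Strien, {\it One-Dimensional Dynamics}, Springer, 1993.

\bibitem[MV]{MV} L. Mora and M. Viana, Abundance of strange attractors, {\it Acta Math.} {\bf 171} (1993), 1--71.

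\bibitem[Mo]{Mo} J. Moser, {\it Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.

\bibitem[PT]{PT} J. Palis and F. Takens, {\it Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

\bibitem[R]{R} A. A. P. Rodrigues, Rank-one strange attractors versus heteroclinic tangles, arXiv:2201.00886.

\bibitem[SSTC]{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, {\it Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, 1998.

\bibitem[TW]{TW} H. Takahasi and Q. Wang, Nonuniformly expanding 1D maps with logarithmic singularities, arXiv:1106.1707.

\bibitem[W]{W} Q. Wang, On the dynamics of a time-periodic equation, arXiv:0802.4281.

\bibitem[WOk]{WOk} Q. Wang and A. Oksasoglu, On the dynamics of certain homoclinic tangles, arXiv:0802.4272.

\bibitem[WOk2]{WOk2} Q. Wang and A. Oksasoglu, Dynamics of homoclinic tangles in periodically perturbed second-order equations, {\it J. Differential Equations} {\bf 250} (2011), 710--751.

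\bibitem[WOk3]{WOk3} Q. Wang and A. Oksasoglu, Periodic occurrence of chaotic behavior of homoclinic tangles, {\it Physica D} {\bf 239} (2010), 387--395.

\bibitem[WO]{WO} Q. Wang and W. Ott, Dissipative homoclinic loops and rank one chaos, arXiv:0802.4283.

\bibitem[Wi]{Wi} R. F. Williams, Classification of subshifts of finite type, {\it Ann. of Math.} {\bf 98} (1973), 120--153.

\end{thebibliography}

\end{document}
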